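\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Conformal Weldings and Toda Lattice Hierarchy]{Conformal Weldings, Toda Lattice Hierarchy and the Universal Liouville Action}
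\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_\hbar(t)$ be the Toda lattice tau function that generates the double Hurwitz numbers, taken at the imaginary coupling $i\hbar$. It converges whenever $\|t\|^2=\sum|n||t_n|^2$ is finite, and $|\tau_\hbar(t)|\leq\exp(\|t\|^2/2\hbar^2)$. We prove that for every such $t$, the ratio of the two sides has a limit as $\hbar\to0$. The limit is nonzero if and only if the negative and the positive times are given by the Fourier coefficients of a Weil--Petersson homeomorphism $\gamma$ of the circle and of its inverse. It then equals $\exp(-\bS(\gamma)/48\pi)$, where $\bS$ is the universal Liouville action. In this case the second derivatives of $\hbar^2\log\tau_\hbar$ converge to the generalized Grunsky coefficients of the conformal welding $\gamma=g^{-1}\circ f$, and $f$ and $g$ are recovered from the wave functions. Conformal welding is thus a dispersionless limit of an explicit solution of the Toda lattice hierarchy, on the whole Weil--Petersson class.
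\end{abstract}
\maketitle

\section{Introduction}

The dispersionless Toda hierarchy \cite{TaTa} arises from the Toda lattice hierarchy \cite{UT} when the lattice spacing $\hbar$ tends to zero. Wiegmann and Zabrodin \cite{WZ} found that it governs the Riemann mapping of a domain as a function of the harmonic moments. The lattice solution behind their theory is the partition function of normal random matrices. Teo \cite{T1,T2} extended the dispersionless theory to pairs of conformal mappings $(f,g)$, and in \cite{T1} restricted it to the conformal weldings $\gamma=g^{-1}\circ f$ of circle homeomorphisms. On weldings the theory has remained incomplete in two respects. First, the times are no longer independent, and it is not known how to recognize the times of a welding. This difficulty is pointed out in \cite[Sections 6 and 7]{T1}, where a local description is assumed. Second, to our knowledge no solution of the lattice hierarchy has been shown to produce the welding of a given homeomorphism.

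In this paper, we show that one explicit tau function answers both questions. Let $\mathfrak{H}$ be the Hilbert space of complex sequences $t=(t_n)_{n\neq0}$ with $\|t\|^2=\sum|n||t_n|^2<\infty$, and put $t^{\pm}=(t_{\pm1},t_{\pm2},\ldots)$. Write an orientation preserving homeomorphism of the circle as $\gamma(e^{i\theta})=e^{ih(\theta)}$. We always normalize $\gamma$, by composing it with a rotation, so that $h-\id$ has mean zero. Then $h^{-1}-\id$ has mean zero too, and we define the times $t=t(\gamma)\in\mathfrak{H}$ by
\begin{equation}\label{times}
h(\theta)=\theta-2\re\sum_{n=1}^\infty nt_{-n}e^{-in\theta},\qquad
h^{-1}(x)=x-2\re\sum_{n=1}^\infty nt_{n}e^{inx}.
\end{equation}
For a partition $\lambda$, let $\ct(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$, and let $s_\lambda(\xi)$ be the Schur function with power sums $p_n=n\xi_n$. For $\hbar>0$ and any $t\in\mathfrak{H}$, set
\begin{equation}\label{tau}
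\tau_\hbar(t)=\sum_\lambda e^{i\hbar\ct(\lambda)}\,s_\lambda(t^+/\hbar)\,s_\lambda(-t^-/\hbar).
\end{equation}
Okounkov \cite{Ok} showed that this series generates the double Hurwitz numbers and is a tau function of the Toda lattice hierarchy. By the Cauchy identity and the Cauchy--Schwarz inequality, it converges absolutely and $|\tau_\hbar(t)|\leq e^{\|t\|^2/2\hbar^2}$. Our main result (Theorem \ref{main}) is that for every $t\in\mathfrak{H}$,
\begin{equation}\label{mainformula}
\lim_{\hbar\to0}e^{-\|t\|^2/2\hbar^2}|\tau_\hbar(t)|=
\begin{cases}
e^{-\bS(\gamma)/48\pi},&\text{if $t=t(\gamma)$ and $\gamma$ is Weil--Petersson},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Here $\bS$ is the universal Liouville action of Takhtajan and Teo \cite{TT}, which is $\pi$ times the Loewner energy of the welded curve \cite{Wang}. The left hand side does not refer to any homeomorphism. The monotonicity of the two series in \eqref{times}, the fact that they are inverse to each other, and their exact regularity are all detected by the size of $\tau_\hbar$. The times of all other homeomorphisms are obtained by taking a closure (Corollary \ref{closure}).

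When the limit is nonzero, we also prove (Theorem \ref{welding} and Corollary \ref{wave}) that
\begin{equation}\label{derivs}
\hbar^2\frac{\pa\log\tau_\hbar}{\pa t_n}\longrightarrow|n|\bar t_n,\qquad
\hbar^2\frac{\pa^2\log\tau_\hbar}{\pa t_m\pa t_n}\longrightarrow-|mn|b_{m,n},
\end{equation}
where $b_{m,n}$ are the generalized Grunsky coefficients of $(f,g)$, and that the wave functions recover $f$ and $g$. The second limit is the formula that characterizes the dispersionless tau function in \cite[Section 7]{T1}. Our times differ from those of \cite{T1} in that they are Fourier coefficients of $\arg\gamma$ and not of $\gamma$. In the language of \cite{TaTa,T2}, the Lax functions are still $\mathcal{L}=g^{-1}$ and $\tilde{\mathcal{L}}=f^{-1}$, but the relation $\mathcal{L}=\tilde{\mathcal{L}}\tilde{\mathcal{M}}$ is replaced by $\mathcal{L}=\tilde{\mathcal{L}}e^{i\tilde{\mathcal{M}}}$. This choice makes the quantized problem unitary. We do not determine the phase of $\tau_\hbar$.

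The dispersionless limit of the Hurwitz tau function was studied as a formal series by Takasaki \cite{Tak}. Zabrodin \cite{Zab} related it, for real coupling, to Laplacian growth in a channel. In the formal expansion $\log\tau_\hbar=\sum\hbar^{2p-2}F_p$ by the genus $p$, the constant in \eqref{mainformula} occupies the place of $\re F_1$. We do not use this expansion, and we need no assumption of smallness or analyticity. The relation between such tau functions, coherent states of free fermions and the Hopf equation is due to Bettelheim, Abanov and Wiegmann \cite{BAW}. Recentering at a coherent state is Hepp's method \cite{Hepp}. The action of diffeomorphisms on the Fock space and its Gaussian kernel go back to Segal and Neretin \cite{Seg,Ner}. The closest analogue of \eqref{mainformula} is the theorem of Johansson and Viklund \cite{JV}, which detects Weil--Petersson curves by a Coulomb gas in the enclosed domain. There the curve is given, whereas here it has to be found. Determinant formulas for $\bS$ in terms of $\gamma$ alone were obtained in \cite{FVW}, and one in terms of a fermionic Grunsky operator in \cite{MW}.

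The main analytic step is as follows. The normalized tau function is the vacuum expectation of a unitary operator with kernel $e^{-iY/\hbar}$, up to a constant, where $Y$ is the gap in Young's inequality for $h$ and $h^{-1}$. We prove that the commutator of this operator with the Hilbert transform converges in the Hilbert--Schmidt norm, assuming only that $\log h'\in H^{1/2}$. The two terms of the commutator are not Hilbert--Schmidt, but they contain the same Fresnel integral, which cancels exactly.

The paper is arranged as follows. Section 2 collects the facts we use about weldings and free fermions. Section 3 writes $\tau_\hbar$ as a matrix element. Section 4 contains the Hilbert--Schmidt convergence, and Section 5 deduces the asymptotics of $\tau_\hbar$ on weldings. Section 6 proves that the limit vanishes everywhere else. The appendix treats linear fractional transformations.

\section{Background Materials}

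\subsection{Conformal weldings and Grunsky coefficients}
Let $\Del$ be the unit disc and $\Del^*$ its exterior. A quasisymmetric $\gamma$ can be written as $g^{-1}\circ f$, where $f$ and $g$ map $\Del$ and $\Del^*$ conformally onto the two sides of a quasicircle, with $f(0)=0$ and $g(\infty)=\infty$. The generalized Grunsky coefficients $b_{m,n}=b_{n,m}$, $mn\neq0$, are defined by the following series over $m,n\geq1$:
\begin{equation}\label{grunsky}
\begin{split}
\log\frac{g(z)-g(\zeta)}{g'(\infty)(z-\zeta)}&=-\sum b_{m,n}z^{-m}\zeta^{-n},\\
\log\frac{g(z)-f(\zeta)}{g(z)}&=-\sum b_{m,-n}z^{-m}\zeta^{n},\\
\log\frac{f'(0)z\zeta\,(f(z)-f(\zeta))}{f(z)f(\zeta)(z-\zeta)}&=-\sum b_{-m,-n}z^{m}\zeta^{n}.
\end{split}
\end{equation}
For $n\geq1$, there are Faber polynomials $\Phi_n$ in $w$ and $\Phi_{-n}$ in $1/w$ such that, up to additive constants \cite[Section 2.1]{T1},
\begin{equation}\label{faber}
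\begin{aligned}
\Phi_n\circ g&=z^n+n\sum_{m\geq1}b_{n,m}z^{-m},&\Phi_n\circ f&=n\sum_{m\geq1}b_{n,-m}z^m,\\
\Phi_{-n}\circ g&=n\sum_{m\geq1}b_{-n,m}z^{-m},&\Phi_{-n}\circ f&=z^{-n}+n\sum_{m\geq1}b_{-n,-m}z^m.
\end{aligned}
\end{equation}
The boundary values of these functions lie in the Sobolev space $H^{1/2}$ of the circle. For real $\chi=\sum\hat\chi_ne^{in\theta}$ in $H^{1/2}$, we put $\|\chi\|^2=\sum_{n>0}n|\hat\chi_n|^2$. We need the following results.

\smallskip
(W1) A homeomorphism $\gamma$ is quasisymmetric if and only if $\|\chi\circ h\|\leq C\|\chi\|$ for all real trigonometric polynomials $\chi$. Then $\chi\mapsto\chi\circ h$ is a bounded invertible symplectic operator on $H^{1/2}$ modulo constants \cite{NS}.

(W2) A homeomorphism $\gamma$ is called Weil--Petersson if it is quasisymmetric and $f''/f'\in L^2(\Del)$. These homeomorphisms form a group \cite{TT}. An equivalent condition is that $h$ is absolutely continuous and $\log h'\in H^{1/2}$ \cite{Shen}. Another is that $\gamma$ is quasisymmetric and the block of the operator in (W1) from positive to negative frequencies is Hilbert--Schmidt \cite{TT,HS}.

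(W3) For Weil--Petersson $\gamma$, the universal Liouville action is
\[
\bS(\gamma)=\iint_{\Del}\left|\frac{f''}{f'}\right|^2d^2z+\iint_{\Del^*}\left|\frac{g''}{g'}\right|^2d^2z+4\pi\log\left|\frac{f'(0)}{g'(\infty)}\right|.
\]
The matrix $B_1=(\sqrt{mn}\,b_{-m,-n})_{m,n\geq1}$ is Hilbert--Schmidt, $\|B_1\|<1$, and $\det(1-B_1B_1^*)=e^{-\bS(\gamma)/12\pi}$ \cite{TT,Wang}.

\subsection{Free fermions}
References for this subsection are \cite[Chapters 9 and 10]{PS} and \cite{Ner,Ok}. Let $H$ be the $L^2$ space of antiperiodic functions, with orthonormal basis $e^{ij\theta}$, $j\in\Z+\frac12$. Let $D=-i\,d/d\theta$, let $P$ be the projection onto the span $H_+$ of the modes $j>0$, and let $P^\perp=1-P$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For multiplication by a periodic function $q$,
\begin{equation}\label{hankel}
\|P^\perp qP\|_2^2=\sum_{m<0}|m||\hat q_m|^2,\qquad \|PqP^\perp\|_2^2=\sum_{m>0}m|\hat q_m|^2.
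\end{equation}
Let $\F$ be the fermionic Fock space in whose vacuum $\Omega$ the modes $j<0$ are filled, and let $\Psi^*(u)$, $u\in H$, be the creation operators. The charge zero subspace $\F_0$ has the orthonormal basis $|\lambda\ra$ indexed by partitions. Inner products are antilinear in the first variable. A unitary $\hat A$ on $\F$ \emph{implements} a unitary $A$ on $H$ if $\hat A\Psi^*(u)\hat A^*=\Psi^*(Au)$.

\smallskip
(F1) If $[P,A]$ is Hilbert--Schmidt, then $\hat A$ exists and is unique up to a phase. It preserves $\F_0$ when $PA|_{H_+}$ has index zero. In this case $\|PAP^\perp\|_2=\|P^\perp AP\|_2$ and
\[
|\la\Omega,\hat A\Omega\ra|^2=\det(1-B^*B),\qquad B=P^\perp A|_{H_+}.
\]

(F2) The currents $\alpha_n=\alpha_{-n}^*$ satisfy $[\alpha_m,\alpha_n]=m\delta_{m,-n}$, and $\alpha_0$ is the charge. Put $\alpha(\chi)=\sum\hat\chi_n\alpha_{-n}$. For real $\chi\in H^{1/2}$, the Weyl operator $W(\chi)=e^{i\alpha(\chi)}$ implements $e^{i\chi}$ and is strongly continuous in $\chi$. The vectors
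\[
e(\xi)=\exp\Bigl(\sum_{n>0}\xi_n\alpha_{-n}\Bigr)\Omega=\sum_\lambda s_\lambda(\xi)|\lambda\ra,\qquad\sum n|\xi_n|^2<\infty,
\]
are total in $\F_0$. They satisfy $\la e(\xi),e(\xi')\ra=\exp\sum n\bar\xi_n\xi_n'$ and
\begin{equation}\label{weyl}
W(\chi)e(\xi)=\exp\Bigl(-\tfrac12\|\chi\|^2-\sum_{n>0}n\bar\zeta_n\xi_n\Bigr)e(\xi+\zeta),\qquad\zeta_n=i\hat\chi_n.
\end{equation}

(F3) The operator $e^{i\hbar D^2/2}$ has an implementer $U_\hbar$ with $U_\hbar|\lambda\ra=e^{i\hbar\ct(\lambda)}|\lambda\ra$.

(F4) If $B_1=(\sqrt{mn}\,b_{-m,-n})$ is any symmetric Hilbert--Schmidt matrix with $\|B_1\|<1$, then $\exp(-\frac12\sum b_{-m,-n}\alpha_{-m}\alpha_{-n})\Omega$ has norm $\det(1-B_1B_1^*)^{-1/4}$.

(F5) Let $L$ be a bounded invertible symplectic operator on real $H^{1/2}$ modulo constants. If a unitary on $\F_0$ conjugates every $W(\chi)$ to $W(L\chi)$, then the block of $L$ from positive to negative frequencies is Hilbert--Schmidt. This is Shale's theorem \cite{Shale}.

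\section{The tau function as a matrix element}

Given $t\in\mathfrak{H}$, choose real functions $\phi,\psi\in H^{1/2}$ with $i\hat\phi_n=-\bar t_{-n}$ and $i\hat\psi_n=t_n$ for $n\geq1$. Their constant terms play no role on $\F_0$. We have $\|t\|^2=\|\phi\|^2+\|\psi\|^2$, and \eqref{times} becomes
\begin{equation}\label{potentials}
h=\id+\phi',\qquad h^{-1}=\id-\psi'.
\end{equation}
For a general $t$, we define the distribution $h$ by the first of these formulas. Its averages
\[
h_\delta(\theta)=\theta+\frac{\delta}{2}+\frac{\phi(\theta+\delta)-\phi(\theta)}{\delta},\qquad\delta>0,
\]
are functions. Put
\[
A_\hbar=e^{-i\phi/\hbar}e^{i\hbar D^2/2}e^{i\psi/\hbar},\qquad\hat A_\hbar=W(\phi/\hbar)^*U_\hbar W(\psi/\hbar).
\]
Then $\hat A_\hbar$ implements $A_\hbar$ and preserves $\F_0$. To study $\tau_\hbar$ near $t$, we introduce
\begin{equation}\label{defG}
G_\hbar(\sigma)=\exp\Bigl(-\frac{\|t\|^2}{2\hbar^2}-\frac1\hbar\sum_{n\neq0}|n|\bar t_n\sigma_n\Bigr)\tau_\hbar(t+\hbar\sigma),\qquad\sigma\in\mathfrak{H}.
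\end{equation}

\begin{proposition}\label{matrix}
We have $G_\hbar(\sigma)=\la e(-\ov{\sigma^-}),\hat A_\hbar e(\sigma^+)\ra$. In particular, $|G_\hbar(\sigma)|\leq e^{\|\sigma\|^2/2}$ and $G_\hbar(0)=\la\Omega,\hat A_\hbar\Omega\ra$. Moreover, for $n\geq1$,
\begin{equation}\label{string}
A_\hbar e^{in\theta}A_\hbar^*=e^{inh_{n\hbar}}e^{in\hbar D}.
\end{equation}
\end{proposition}
\begin{proof}
By (F2) and (F3), $\tau_\hbar(t)=\la e(-\ov{t^-}/\hbar),U_\hbar e(t^+/\hbar)\ra$. Replace $t$ by $t+\hbar\sigma$ and apply \eqref{weyl} to both vectors. This gives the first assertion. For \eqref{string}, note that conjugation by $e^{i\hbar D^2/2}$ takes $e^{in\theta}$ to $e^{in\theta}e^{i\hbar n^2/2}e^{in\hbar D}$, and that $e^{i\delta D}$ is the translation $u\mapsto u(\cdot+\delta)$.
\end{proof}

\section{Convergence in the Hilbert--Schmidt norm}

In this section $t=t(\gamma)$, where $\gamma$ is Weil--Petersson. Constants may depend on $\gamma$. Let $k=h^{-1}$, and let $V$ be the unitary operator
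\[
Vu=\sqrt{h'}\;u\circ h.
\]
We first regard $A_\hbar$ and $V$ as operators on $L^2(\R)$. There $A_\hbar$ has the kernel
\[
c_\hbar e^{-iY(\theta,x)/\hbar},\qquad c_\hbar=\frac{e^{i\pi/4}}{\sqrt{2\pi\hbar}},\qquad Y(\theta,x)=\phi(\theta)-\psi(x)+\frac{(x-\theta)^2}{2}.
\]
By \eqref{potentials}, $\pa_\theta Y=h(\theta)-x$ and $\pa_xY=k(x)-\theta$. So $Y$ is constant on the graph of $h$, and we choose the constant term of $\psi$ to make it vanish there. Then
\begin{equation}\label{young}
Y(\theta,x)=\int_{k(x)}^\theta(h(s)-x)\,ds=\int_{h(\theta)}^x(k(r)-\theta)\,dr\geq0.
\end{equation}
This expression is symmetric under the exchange of $(h,\theta)$ and $(k,x)$.

We begin with a stationary phase lemma for rough amplitudes. Given two marked points on $\R$, call an interval $I$ \emph{admissible} if $|I|$ is at most a quarter of its distance from them. For a function $a$, let $N(a)$ be the supremum of $\sup_I|a|+\Var_Ia$ over the admissible intervals.

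\begin{lemma}\label{osc}
Let the marked points be $0$ and $v_0\neq0$, and suppose that $N(a)<\infty$. Then the improper integral $c_\hbar\int_\R e^{-iv^2/2\hbar}a(v)\,dv$ converges and is bounded by an absolute constant times $N(a)$. If $a$ is continuous at $0$, it tends to $a(0)$ as $\hbar\to0$.
\end{lemma}
\begin{proof}
On an admissible interval $I$, the trivial bound and one integration by parts give
\[
\Bigl|\int_Ie^{-iv^2/2\hbar}a(v)\,dv\Bigr|\leq CN(a)\min\Bigl(|I|,\frac{\hbar}{\dist(I,0)}\Bigr).
\]
Divide the set $|v-v_0|\geq|v_0|/2$ into admissible intervals whose length and distance from $0$ are comparable to $2^j$, with boundedly many for each $j\in\Z$. Divide the rest into admissible intervals of length comparable to $2^{-j}|v_0|$, with boundedly many for each $j\geq0$. The two families contribute at most $CN(a)$ times
\[
\hbar^{-1/2}\sum_{j\in\Z}\min(2^j,2^{-j}\hbar)\qquad\text{and}\qquad\hbar^{-1/2}\sum_{j\geq0}\min(2^{-j}|v_0|,\hbar/|v_0|).
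\]
Both sums are bounded by an absolute constant. For fixed $v_0$ the second tends to zero, and the part of the first that comes from $|v|>L\sqrt\hbar$ is $O(1/L)$. The integral over $|v|<L\sqrt\hbar$ tends to $a(0)c_1\int_{-L}^Le^{-iv^2/2}dv$, and this tends to $a(0)$ as $L\to\infty$.
\end{proof}

Fix $y\in\R$ and $x=h(y)$. We use the coordinate
\[
v=w(s)=\sgn(s-y)\sqrt{2Y(s,x)},
\]
in which the phase is quadratic. Put
\[
m_1(s)=\frac{h(s)-h(y)}{s-y},\qquad m_2(s)=\frac{2Y(s,x)}{(s-y)^2},\qquad\omega=w'.
\]
Both $m_1$ and $m_2$ are averages of $h'$ between $y$ and $s$, with densities at most $2/|s-y|$. Differentiation gives
\begin{equation}\label{omega}
w=(s-y)\sqrt{m_2},\qquad\omega=\frac{m_1}{\sqrt{m_2}},\qquad\omega'=\frac{\omega}{s-y}\Bigl(\frac{h'(s)}{m_1}-\frac{m_1}{m_2}\Bigr).
\end{equation}
Since $h$ is quasisymmetric, $(s-y)w'/w=m_1/m_2$ lies between two positive constants. Hence $\log|w|$ is a bi-Lipschitz function of $\log|s-y|$ on each side of $y$. It follows that for any $\theta\neq y$, an interval admissible for $\{0,w(\theta)\}$ is covered by the images of boundedly many intervals admissible for $\{y,\theta\}$. We may therefore estimate $N$ in the variable $s$. The amplitude we need is
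\begin{equation}\label{amp}
a_{y,\theta}=\frac{1}{\omega(s)(\theta-s)}-\frac{1}{w(\theta)-w(s)}=\frac{1}{\theta-s}\Bigl(\frac1{\omega(s)}-\frac1{\omega_\theta(s)}\Bigr),
\end{equation}
where $\omega_\theta(s)=(w(\theta)-w(s))/(\theta-s)$ is the mean of $\omega$ between $s$ and $\theta$.

\begin{lemma}\label{dominate}
There is a measurable function $N_*$ such that $N(a_{y,\theta})\leq N_*(y,\theta)$ almost everywhere and
\[
\int_0^{2\pi}\int_\R N_*(y,\theta)^2\,h'(y)\,d\theta\,dy<\infty.
\]
\end{lemma}
\begin{proof}
Let $\beta=\log h'$. For an interval $J$, let $\beta_J$ be the mean of $\beta$ on $J$, and put $\eta_J=(e^{|\beta-\beta_J|}-1)1_J$. Let $\sM$ be the uncentered maximal operator.

Let $I$ be admissible for $\{y,\theta\}$, and put $R=|\theta-y|$, $d=\dist(I,\theta)$ and $\ell=\max(R,d)$. Take any interval $J\supset[y-3\ell,y+3\ell]$, and let $\mu=\sM\eta_J(y)+\sM\eta_J(\theta)$. We write $\mu^*$ for a quantity of the form $C\mu(1+\mu)^p$ with absolute constants $C$ and $p$, which may increase from line to line. We claim that
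\begin{equation}\label{claim}
\sup_I|a_{y,\theta}|+\Var_Ia_{y,\theta}\leq e^{-\beta_J/2}\mu^*/\ell.
\end{equation}
Dividing $h$ by the constant $e^{\beta_J}$, we may assume that $\beta_J=0$. For $s\in J$ we then have $|m_i-1|\leq2\mu$, and $1/m_i\leq1+2\mu$ by Jensen's inequality. Thus \eqref{omega} gives, on $J$,
\begin{equation}\label{basic}
|\omega^{\pm1}-1|+|\omega_\theta^{\pm1}-1|\leq\mu^*,\qquad|\omega'(s)|\leq C(1+\mu)^p\,\frac{\eta_J(s)+\mu}{|s-y|}.
\end{equation}
We also have $\omega_\theta'=(\omega_\theta-\omega)/(\theta-s)$. Note that the supremum and the variation of $1/(\theta-s)$ on $I$ are at most $1/d$.

Suppose that $d\geq R/4$. The interval $I$ lies in an interval with endpoint $y$ and length at most $\frac54\dist(I,y)$. So \eqref{basic} and the definition of $\sM\eta_J(y)$ give $\Var_I\omega\leq\mu^*$. Also $\Var_I\omega_\theta\leq\mu^*|I|/d\leq\mu^*$. Since $d\geq\ell/4$, \eqref{claim} follows from \eqref{amp}.

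Suppose that $d<R/4$. Then $I\subset I'=[\theta-2d,\theta+2d]$, and $\dist(I',y)\geq R/2$. Now \eqref{basic} and the definition of $\sM\eta_J(\theta)$ give $\Var_{I'}\omega\leq\mu^*d/R$. Hence $\sup_I|\omega-\omega_\theta|$ and $\Var_I\omega_\theta$ are at most $\mu^*d/R$, and \eqref{claim} follows again.

For $j\in\Z$, let $r_j=2^{j+1}\pi$. Consider the grid of intervals $\Delta=[lr_j,(l+1)r_j)$, $l\in\Z$. Let $J_j(y)$ be the concentric dilate $7\Delta$ of the one that contains $y$. Apply \eqref{claim} with $J=J_j(y)$, where $r_{j-1}<\ell\leq r_j$. Since $h'(y)e^{-\beta_J}\leq1+\sM\eta_J(y)$ almost everywhere, we may define $N_*$ by
\begin{equation}\label{Nstar}
h'(y)N_*^2=C\sum_{j:\,r_j\geq|\theta-y|}\frac{\Lambda(\sM\eta_{J_j(y)}(y))+\Lambda(\sM\eta_{J_j(y)}(\theta))}{r_j^2},
\end{equation}
where $\Lambda(\mu)=\mu^2+\mu^p$ and $p>2$ is an absolute constant.

Since $\beta\in H^{1/2}\subset\mathrm{VMO}$, the John--Nirenberg inequality shows that the means of $e^{2p|\beta-\beta_J|}$ over $J$ are bounded uniformly in $J$. For $j>0$, the interval $J_j(y)$ consists of whole periods. So $\eta_{J_j(y)}$ is bounded by a fixed periodic function which is locally in $L^p$, and by the maximal theorem the $j$th term of \eqref{Nstar} has integral $O(1/r_j)$. By the same theorem, the integral of the terms with $j\leq0$ is at most
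\[
C\sum_{\Delta\subset[0,2\pi)}\frac{1}{|7\Delta|}\int_{7\Delta}\Lambda(\eta_{7\Delta}).
\]
We have $\Lambda(\eta_J)\leq C|\beta-\beta_J|^2e^{p|\beta-\beta_J|}$. The Cauchy--Schwarz inequality and the Sobolev embedding $H^{1/4}(J)\subset L^4(J)$ therefore give
\[
\frac1{|J|}\int_J\Lambda(\eta_J)\leq C\Bigl(\frac1{|J|}\int_J|\beta-\beta_J|^4\Bigr)^{1/2}\leq\frac{C}{|J|^{1/2}}\iint_{J\times J}\frac{|\beta(s)-\beta(s')|^2}{|s-s'|^{3/2}}\,ds\,ds'.
\]
The sum of $|7\Delta|^{-1/2}$ over the intervals $7\Delta$ that contain $s$ and $s'$ is $O(|s-s'|^{-1/2})$. So the total is at most $C\|\beta\|^2$.
\end{proof}

Let $\sH u(\theta)=\mathrm{p.v.}\int u(s)(\theta-s)^{-1}ds$, so that $\sH=-i\pi\sgn D$ on $L^2(\R)$.

\begin{proposition}\label{line}
On $L^2(\R)$, $A_\hbar\to V$ strongly as $\hbar\to0$. The commutator $[\sH,A_\hbar]$ has a kernel $K_\hbar(\theta,x)$ which is invariant under $(\theta,x)\mapsto(\theta+2\pi,x+2\pi)$ and converges in $L^2$ of a fundamental domain of this translation.
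\end{proposition}
\begin{proof}
For almost every $y$, we have $m_1,m_2\to h'(y)>0$ as $s\to y$, and so $\omega(s)\to\sqrt{h'(y)}$. Let $u\in C_c^1(\R)$. By the estimates for $\omega$ in the preceding proof, $N(u/\omega)<\infty$ for almost every $y$. Lemma \ref{osc} gives
\[
c_\hbar\int e^{-iY(s,x)/\hbar}u(s)\,ds\longrightarrow\frac{u(y)}{\sqrt{h'(y)}}=\sqrt{k'(x)}\,u(k(x))
\]
almost everywhere. The inverse of $\gamma$ is also Weil--Petersson. Exchanging $h$ and $k$, we find that $A_\hbar u\to Vu$ almost everywhere, and hence weakly. The convergence is strong because all these operators are unitary.

The kernel of the commutator is
\begin{equation}\label{kernel}
K_\hbar(\theta,x)=c_\hbar\,\mathrm{p.v.}\!\int\frac{e^{-iY(s,x)/\hbar}}{\theta-s}\,ds+c_\hbar\,\mathrm{p.v.}\!\int\frac{e^{-iY(\theta,r)/\hbar}}{x-r}\,dr.
\end{equation}
To justify this, insert the indicator function of $[-L,L]$ between $\sH$ and $A_\hbar$ in both products, and let $L\to\infty$. The principal values are locally bounded because $Y$ is $C^1$. The tails converge locally uniformly by one integration by parts, because $\pa_sY$ and $\pa_rY$ are monotone and unbounded.

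In the first integral substitute $v=w(s)$. By \eqref{amp}, it equals
\[
\Theta_\hbar(w(\theta))+c_\hbar\int e^{-iv^2/2\hbar}a_{y,\theta}\,dv,\qquad\text{where}\quad\Theta_\hbar(z)=c_\hbar\,\mathrm{p.v.}\!\int\frac{e^{-iv^2/2\hbar}}{z-v}\,dv.
\]
The second integral in \eqref{kernel} has the same form, with $(h,\theta)$ and $(k,x)$ exchanged. This exchange replaces $w(\theta)=\sgn(h(\theta)-x)\sqrt{2Y(\theta,x)}$ by its negative. Since $\Theta_\hbar$ is odd, the two terms $\Theta_\hbar$ cancel. By Lemmas \ref{osc} and \ref{dominate}, each remaining term converges almost everywhere and is dominated by a function in $L^2(d\theta\,dx)$ of a fundamental domain.
\end{proof}

We now return to the circle.

\begin{theorem}\label{HS}
If $\gamma$ is Weil--Petersson, then on $H$ we have $A_\hbar\to V$ strongly and $\|[P,A_\hbar]-[P,V]\|_2\to0$ as $\hbar\to0$.
\end{theorem}
\begin{proof}
The space $L^2(\R)$ is the direct integral of the spaces $e^{i\vep\theta}H$ over $|\vep|<\frac12$. Identify each fiber with $H$. Then $D$ becomes $D+\vep$, and $\sH$ becomes $-i\pi(2P-1)$. The fibers of $V$ and $A_\hbar$ are
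\begin{equation}\label{fiber}
V^\vep=Ve^{i\vep\psi'},\qquad A_\hbar^\vep=e^{i\hbar\vep^2/2}A_\hbar e^{i\chi_\hbar}e^{i\hbar\vep D},\qquad\chi_\hbar=\frac{\psi(\cdot+\hbar\vep)-\psi}{\hbar}.
\end{equation}
By Parseval's identity, the $L^2$ norm of a kernel on a fundamental domain is the $L^2(d\vep)$ norm of the Hilbert--Schmidt norms of its fibers. So by Proposition \ref{line}, every sequence $\hbar\to0$ has a subsequence along which, for almost every $\vep$, $A_\hbar^\vep\to V^\vep$ strongly and $[P,A_\hbar^\vep]$ converges in the Hilbert--Schmidt norm.

Fix one such $\vep$. Since $\psi''=1-k'\in L^2$, we have $e^{-i\chi_\hbar}\to e^{-i\vep\psi'}$ in $H^1$. By \eqref{hankel}, $[P,e^{-i\chi_\hbar}]$ converges in the Hilbert--Schmidt norm. The operators $e^{i\hbar\vep D}$ commute with $P$ and tend strongly to $1$. Solving \eqref{fiber} for $A_\hbar$, we find that along the subsequence $A_\hbar\to V$ strongly and $[P,A_\hbar]$ converges in the Hilbert--Schmidt norm. Its limit must be $[P,V]$, which proves the theorem.
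\end{proof}

\section{Conformal weldings and Toda lattice hierarchy}

We continue to assume that $t=t(\gamma)$ with $\gamma$ Weil--Petersson. By Theorem \ref{HS} and (F1), $V$ has an implementer $\hat V$.

\begin{proposition}\label{fock}
The operator $\hat V$ preserves $\F_0$, and there are unimodular numbers $\epsilon_\hbar$ such that $\epsilon_\hbar\hat A_\hbar\to\hat V$ strongly. For real $\chi\in H^{1/2}$,
\begin{equation}\label{inter}
\hat VW(\chi)=W(\chi\circ h)\hat V.
\end{equation}
\end{proposition}
\begin{proof}
Theorem \ref{HS} gives $\|[P,V^*A_\hbar]\|_2\to0$. So $V^*A_\hbar$ has index zero for small $\hbar$, and therefore so does $V$. By (F1), $|\la\hat V\Omega,\hat A_\hbar\Omega\ra|\to1$. Hence $\epsilon_\hbar\hat A_\hbar\Omega\to\hat V\Omega$ for suitable $\epsilon_\hbar$. Since $\Psi^*(A_\hbar u)\to\Psi^*(Vu)$ in norm, the convergence extends to all vectors obtained from $\Omega$ by creation and annihilation operators. These are total.

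Since $Ve^{i\chi}V^*=e^{i\chi\circ h}$, uniqueness in (F1) gives $\hat VW(\chi)\hat V^*=c(\chi)W(\chi\circ h)$ with a scalar $c(\chi)$. Clearly $c(-\chi)=c(\chi)^{-1}$ and $c(\chi)=c(\chi/2)^2$. Consider charge conjugation, the unitary that fixes $\Omega$ and takes $\Psi^*(u)$ to the adjoint of $\Psi^*(\bar u)$. It takes $W(\chi)$ to $W(-\chi)$. It takes $\hat V$ to a multiple of itself, because $V$ commutes with complex conjugation. Hence $c(-\chi)=c(\chi)$. So $c^2=1$ identically, and $c(\chi)=c(\chi/2)^2=1$.
\end{proof}

\begin{theorem}\label{welding}
Let $\gamma=g^{-1}\circ f$ be Weil--Petersson and $t=t(\gamma)$. Then as $\hbar\to0$,
\[
|G_\hbar(0)|\longrightarrow e^{-\bS(\gamma)/48\pi},\qquad\frac{G_\hbar(\sigma)}{G_\hbar(0)}\longrightarrow\exp\Bigl(-\frac12\sum_{m,n\neq0}|mn|b_{m,n}\sigma_m\sigma_n\Bigr).
\]
The second limit is uniform on compact subsets of $\mathfrak{H}$.
\end{theorem}
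\begin{proof}
By Propositions \ref{matrix} and \ref{fock}, $\epsilon_\hbar G_\hbar$ converges uniformly on compact sets to
\[
G(\sigma)=\la e(-\ov{\sigma^-}),\hat Ve(\sigma^+)\ra.
\]
Differentiate \eqref{inter} between these two vectors and extend the result complex linearly in $\chi$. We find that inserting $\alpha(\chi)$ to the right of $\hat V$ has the same effect as inserting $\alpha(\chi\circ h)$ to its left. For $m\geq1$, the operators $\alpha(z^m)$ and $\alpha(z^{-m})$, inserted on the right, act on $G$ as $\pa/\pa\sigma_m$ and $m\sigma_m$. Inserted on the left, they act as $-m\sigma_{-m}$ and $-\pa/\pa\sigma_{-m}$. Constants act as zero.

Take $\chi=\Phi_n\circ g$, so that $\chi\circ h=\Phi_n\circ f$ on the circle. For both signs of $n$, the expansions \eqref{faber} give
\[
\frac{\pa G}{\pa\sigma_n}=-\sum_{m\neq0}|mn|b_{n,m}\sigma_m\,G.
\]
Therefore $G(\sigma)=G(0)\exp(-\frac12\sum|mn|b_{m,n}\sigma_m\sigma_n)$. Setting $\sigma^+=0$, we obtain
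\[
\hat V\Omega=G(0)\exp\Bigl(-\frac12\sum_{m,n\geq1}b_{-m,-n}\alpha_{-m}\alpha_{-n}\Bigr)\Omega.
\]
This vector has norm one. By (F4) and (W3), $|G(0)|=\det(1-B_1B_1^*)^{1/4}=e^{-\bS(\gamma)/48\pi}$.
\end{proof}

The wave functions of the hierarchy are quotients of tau functions with shifted times. Let $[z]_+\in\mathfrak{H}$ have the entries $\sigma_n=z^{-n}/n$, and let $[z]_-$ have the entries $\sigma_{-n}=z^n/n$, for $n\geq1$. All other entries are zero.

\begin{corollary}\label{wave}
Under the same assumptions, the limits \eqref{derivs} hold at $t$. Moreover, locally uniformly in $\Del^*$ and in $\Del$ respectively,
\begin{align*}
\exp\Bigl(\frac1\hbar\sum_{n\geq1}\bar t_nz^{-n}\Bigr)\frac{\tau_\hbar(t-\hbar[z]_+)}{\tau_\hbar(t)}&\longrightarrow\Bigl(\frac{g'(z)}{g'(\infty)}\Bigr)^{1/2},\\
\exp\Bigl(\frac1\hbar\sum_{n\geq1}\bar t_{-n}z^{n}\Bigr)\frac{\tau_\hbar(t-\hbar[z]_-)}{\tau_\hbar(t)}&\longrightarrow\Bigl(\frac{f'(0)z^2f'(z)}{f(z)^2}\Bigr)^{1/2}.
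\end{align*}
\end{corollary}
\begin{proof}
The functions $G_\hbar$ are holomorphic, so the derivatives of $\log G_\hbar$ at $\sigma=0$ converge. By \eqref{defG}, this gives \eqref{derivs}. For the other limits, put $\sigma=-[z]_\pm$ in Theorem \ref{welding} and $\zeta=z$ in \eqref{grunsky}.
\end{proof}

In particular, the field $-\hbar^2\pa^2\log\tau_\hbar/\pa t_1\pa t_{-1}$ of the Toda lattice equation converges to $b_{1,-1}=f'(0)/g'(\infty)$.

\section{Characterization of the times of a welding}

Now let $t\in\mathfrak{H}$ be arbitrary. Suppose that
\begin{equation}\label{lower}
|G_\hbar(0)|\geq c>0
\end{equation}
along a sequence $\hbar\to0$. Until Theorem \ref{main}, $\hbar$ runs through this sequence. We will show that $t$ comes from a Weil--Petersson homeomorphism.

Let $B_\hbar=P^\perp A_\hbar|_{H_+}$. By (F1), $\det(1-B_\hbar^*B_\hbar)\geq c^2$. Hence $\|B_\hbar\|_2^2\leq-2\log c$, and $PA_\hbar|_{H_+}$ has an inverse of norm at most $1/c$. It follows that $\mW_\hbar=A_\hbar H_+$ is the graph of an operator $Z_\hbar:H_+\to H_+^\perp$ with $\|Z_\hbar\|_2\leq C$. The projection $\Pi_\hbar$ onto $\mW_\hbar$ satisfies $\|\Pi_\hbar-P\|_2\leq C$. The operators \eqref{string} map $\mW_\hbar$ into itself, and $e^{in\hbar D}$ commutes with $P$. Therefore
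\begin{equation}\label{uniform}
\|P^\perp e^{inh_{n\hbar}}P\|_2\leq2\|\Pi_\hbar-P\|_2\leq C\qquad\text{for all }n\geq1.
\end{equation}

\begin{lemma}\label{monotone}
The distribution $h=\id+\phi'$ is a continuous nondecreasing function.
\end{lemma}
\begin{proof}
Let $q$ be a trigonometric polynomial and $F=qe^{inh_\delta}$. Then
\begin{equation}\label{degree}
\sum_mm|\hat F_m|^2-\sum_mm|\hat q_m|^2=\frac{n}{2\pi}\int_0^{2\pi}|q|^2h_\delta'\,d\theta,
\end{equation}
where the integral is a distributional pairing. This is immediate for smooth $\phi$. It extends to all $\phi\in H^{1/2}$ because $\chi\mapsto e^{i\chi}$ is continuous on real $H^{1/2}$. Take $\delta=n\hbar$. By \eqref{uniform},
\[
\|P^\perp FP\|_2\leq\|P^\perp qP\|_2+C\|q\|_\infty.
\]
So by \eqref{hankel}, the left hand side of \eqref{degree} is bounded below, uniformly in $n$ and $\hbar$. Choose $n=\lfloor\hbar^{-1/2}\rfloor$, divide by $n$ and let $\hbar\to0$. We obtain $\int|q|^2h'\geq0$ for all $q$. Thus $h$ is a nondecreasing function, which increases by $2\pi$ over a period.

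With $q=1$ and $n=1$, \eqref{uniform} and \eqref{degree} show that $e^{ih_\hbar}$ is bounded in $H^{1/2}$. Hence $e^{ih}\in H^{1/2}$, and $e^{ih}$ has no jump discontinuity. So either $h$ is continuous, or it is a step function with one jump of size $2\pi$ in each period.

In the second case, up to a translation and a constant factor, $e^{inh_\delta}$ equals $e^{2\pi in\theta/\delta}$ on $[0,\delta]$ and $1$ on $[\delta,2\pi]$. For $\delta=n\hbar<2\pi$, its Fourier coefficient of index $-m<0$ has modulus
\[
\frac{|\sin(mn\hbar/2)|}{\pi}\Bigl(\frac1m-\frac1{m+2\pi/\hbar}\Bigr).
\]
Keep only the terms $m\leq2\pi/\hbar$ in \eqref{hankel}, and let $\hbar\to0$ with $n$ fixed. Then \eqref{uniform} implies that $\int_0^{2\pi}s^{-1}\sin^2(ns/2)\,ds$ is bounded in $n$, which is false.
\end{proof}

We may now define the continuous map $\gamma(e^{i\theta})=e^{ih(\theta)}$. We use the same letter for multiplication by $e^{ih}$ on $H$.

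\begin{lemma}\label{homeo}
The map $\gamma$ is a homeomorphism. There is a unitary $V_0$ on $H$ such that $[P,V_0]$ is Hilbert--Schmidt, $PV_0|_{H_+}$ is invertible, and $V_0\chi V_0^*=\chi\circ h$ for all continuous periodic functions $\chi$.
\end{lemma}
\begin{proof}
Passing to a subsequence, we may assume that $Z_\hbar$ converges weakly to a Hilbert--Schmidt operator $Z$. Let $\mW$ be its graph and $\Pi$ the projection onto $\mW$. Then $\Pi-P$ is Hilbert--Schmidt.

Write $X=e^{ih_\hbar}e^{i\hbar D}$ in blocks with respect to $H_+\oplus H_+^\perp$. The invariance of $\mW_\hbar$ under $X$ means that
\begin{equation}\label{riccati}
X_{-+}+X_{--}Z_\hbar=Z_\hbar X_{++}+Z_\hbar X_{+-}Z_\hbar.
\end{equation}
Since $h_\hbar\to h$ uniformly, $X\to\gamma$ and $X^*\to\bar\gamma$ strongly. The block $\gamma_{+-}$ is compact, and $X_{+-}\to\gamma_{+-}$ in norm. So every term of \eqref{riccati} converges weakly to the corresponding term for $\gamma$ and $Z$. Hence $\gamma\mW\subset\mW$.

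The isometry $\gamma|_{\mW}$ is similar to $\gamma_{++}+\gamma_{+-}Z$. This is a compact perturbation of a Toeplitz operator whose symbol has winding number one. So $\mW\ominus\gamma\mW$ is spanned by a single unit vector $u$. The vectors $\gamma^nu$, $n\in\Z$, are orthonormal. Let $H_0$ be their closed span. By the Wold decomposition,
\[
\mW=\ov{\operatorname{span}}\{\gamma^nu:n\geq0\}\oplus\mW',
\]
where $\gamma\mW'=\mW'$ and $\mW'\perp H_0$. In particular, $\Pi$ commutes with the projection onto $H_0$.

Orthonormality says that $\gamma$ pushes $|u|^2d\theta$ forward to Lebesgue measure. So $u=0$ almost everywhere on the arcs on which $\gamma$ is constant. Off these arcs $\gamma$ is injective, by Lemma \ref{monotone}. Hence $H_0=L^2(E)$, where $E=\{u\neq0\}$. Now $[\Pi,1_E]=0$ implies that $[P,1_E]$ is Hilbert--Schmidt, that is, $1_E\in H^{1/2}$. An indicator function in $H^{1/2}$ is constant, so $E$ has full measure.

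Thus $\gamma$ has no arc of constancy and is a homeomorphism. Also $H_0=H$ and $\mW'=0$. Define $V_0e^{ij\theta}=\gamma^{j-1/2}u$. Then $V_0H_+=\mW$ and $V_0e^{i\theta}V_0^*=\gamma$, and the stated properties follow.
\end{proof}

\begin{proposition}\label{WP}
The homeomorphism $\gamma$ is Weil--Petersson.
\end{proposition}
\begin{proof}
Let $\hat V_0$ implement $V_0$. It preserves $\F_0$, on which we now work. For a real trigonometric polynomial $\chi$, the commutator $[P,\chi\circ h]=[P,V_0\chi V_0^*]$ is Hilbert--Schmidt, so $\chi\circ h\in H^{1/2}$. By uniqueness in (F1), there is a real number $l(\chi)$ such that
\[
\hat V_0W(s\chi)\hat V_0^*=e^{isl(\chi)}W(s\chi\circ h),\qquad s\in\R.
\]
The Weyl relations show that $l$ is linear. Taking the vacuum expectation, we get
\[
\la\hat V_0^*\Omega,W(\chi)\hat V_0^*\Omega\ra=\exp\Bigl(il(\chi)-\tfrac12\|\chi\circ h\|^2\Bigr).
\]
The left hand side tends to $1$ as $\|\chi\|\to0$. Hence the linear maps $l$ and $\chi\mapsto\chi\circ h$ are bounded, and $\gamma$ is quasisymmetric by (W1).

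Since $l$ is bounded, there is a real $\chi_0\in H^{1/2}$ with $W(\chi_0)W(\chi)W(\chi_0)^*=e^{-il(\chi)}W(\chi)$. Then $\hat V_0W(\chi_0)$ conjugates $W(\chi)$ to $W(\chi\circ h)$, and by continuity it does so for all real $\chi\in H^{1/2}$. The assertion follows from (F5) and (W2).
\end{proof}

\begin{theorem}\label{main}
For every $t\in\mathfrak{H}$, the limit
\[
\lim_{\hbar\to0}e^{-\|t\|^2/2\hbar^2}|\tau_\hbar(t)|
\]
exists. It equals $e^{-\bS(\gamma)/48\pi}$ if $t=t(\gamma)$ for a Weil--Petersson homeomorphism $\gamma$, and it is zero otherwise.
\end{theorem}
\begin{proof}
The first case is contained in Theorem \ref{welding}. Suppose that $|G_\hbar(0)|$ does not tend to zero, so that \eqref{lower} holds along some sequence. By Proposition \ref{WP}, $t^-=t(\gamma)^-$ for a Weil--Petersson homeomorphism $\gamma$. It remains to show that $t^+=t(\gamma)^+$.

Let $\psi_1$ and $\hat A_{\hbar,1}$ be the function and the operator attached to $t(\gamma)$ in Section 3. By Proposition \ref{matrix} and the Weyl relations,
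\[
|G_\hbar(0)|=\bigl|\la\hat A_{\hbar,1}^*\Omega,\,W((\psi-\psi_1)/\hbar)\Omega\ra\bigr|.
\]
By Proposition \ref{fock}, the first vector converges in norm up to a phase. If $\psi-\psi_1$ is not constant, the second tends weakly to zero by \eqref{weyl}. This would contradict \eqref{lower}. Hence $t=t(\gamma)$.
\end{proof}

\begin{corollary}\label{closure}
A sequence $t\in\mathfrak{H}$ is the sequence of times of a circle homeomorphism if and only if both series in \eqref{times} are Fourier series of continuous functions and $t$ lies in the closure of the set on which the limit in Theorem \ref{main} is positive.
\end{corollary}
\begin{proof}
Mollifying $h$ gives smooth diffeomorphisms that converge uniformly, together with their inverses. Their times converge in $\mathfrak{H}$. Conversely, suppose that $t(\gamma_j)\to t$. Then $h_j$ and $h_j^{-1}$ converge as distributions to continuous functions. Being monotone, they converge uniformly, and the limits are inverse to each other.
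\end{proof}

\appendix
\section{Linear fractional transformations}

The action $\bS(\gamma)$ vanishes exactly when $\gamma$ is a linear fractional transformation. The normalized ones are
\[
\gamma(z)=\frac{z+\bar a}{1+az},\qquad|a|<1.
\]
Expanding $\log(\gamma(z)/z)$ and $\log(\gamma^{-1}(z)/z)$, we find from \eqref{times} that
\[
t_n=\frac{ia^n}{n^2},\qquad t_{-n}=-\frac{i(-\bar a)^n}{n^2},\qquad\|t\|^2=2\Li_3(|a|^2).
\]
By Theorem \ref{main}, these are the only times at which the Cauchy--Schwarz bound for \eqref{tau} is asymptotically attained. At these times,
\[
|\tau_\hbar(t)|=(1+o(1))\exp\bigl(\Li_3(|a|^2)/\hbar^2\bigr).
\]
This can be compared with a direct expansion in $|a|^2$. The partitions of size at most two give
\[
\log\tau_\hbar=\frac{|a|^2}{\hbar^2}+\frac{|a|^4}{2}\Bigl(\frac{\cos\hbar-1}{\hbar^4}+\frac{\sin\hbar}{\hbar^3}-\frac{\cos\hbar}{4\hbar^2}\Bigr)+O(|a|^6).
\]
The coefficient of $|a|^4$ is $1/(8\hbar^2)+O(\hbar^2)$. Its leading term agrees with the trilogarithm, and its constant term vanishes, in accordance with $\bS(\gamma)=0$.

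\end{document}
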